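# A short proof of the dichotomy for counting homomorphisms to cactus graphs modulo 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göbel, Goldberg and Richerby classified the complexity of counting, modulo 2, the homomorphisms to a fixed graph in which every edge lies on at most one cycle. We give a short, elementary and self-contained proof of their theorem. It replaces the decomposition of the target graph by the choice of a single walk. It needs only the weaker hypothesis that every edge lies on at most one 4-cycle, so it also proves the same authors' dichotomy for square-free graphs.

## 1. Introduction

Graphs are finite and simple, and cycles need not be induced. We write $N(v)$ for the neighbourhood of $v$, and $\hom(G,H)$ for the number of homomorphisms from $G$ to $H$. For a fixed graph $H$, the problem $\oplus\mathrm{Hom}(H)$ asks for $\hom(G,H) \bmod 2$, given $G$. It belongs to $\oplus\mathrm P$.

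An *involution* is an automorphism of order 2. As long as $H$ has an involution, replace $H$ by the subgraph induced on that involution's fixed points. The result is the *involution-free reduction* $H^*$ of Faben and Jerrum [3]. It is unique up to isomorphism, but we do not need this fact.

**Theorem.** *Let $H$ be a graph in which every edge lies on at most one 4-cycle. If $H^*$ has at most one vertex, then $\oplus\mathrm{Hom}(H)$ is solvable in polynomial time. Otherwise it is $\oplus\mathrm P$-complete under polynomial-time Turing reductions.*

The main theorem of Göbel, Goldberg and Richerby [5], which we call the *cactus theorem*, is the special case in which every edge lies on at most one cycle of any length. Neither statement requires $H$ to be connected.

### Previous work

Faben and Jerrum [3] proved the dichotomy for forests and conjectured it for all graphs. The original proof of the cactus theorem [5] splits $H$ recursively at cut vertices and cycles. It finds hardness gadgets, partial hardness gadgets or "mosaics" in the pieces, and combines them by a case analysis based on counting walks. It also needs a separate study of the automorphisms of cactus graphs.

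Two later theorems contain the cactus theorem.

- Focke, Goldberg, Roth and Živný [4] proved the conjecture for $K_4$-minor-free graphs. They classify the biconnected components and then construct global structures that run through them.
- Bulatov and Kazeminia [2] proved the dichotomy for all graphs and all prime moduli, which is the strongest known result. Their gadgets come from an existence argument that rests on the structure of the automorphism groups of direct powers of $H$.

Graphs without 4-cycles were treated in [6], and for all primes in [7]. Those results do not cover cactus graphs, and the authors of [6] note that 4-cycles caused significant difficulties in the cactus case. Lagodzinski, Göbel, Casel and Friedrich [8] gave a reduction to bipartite targets. By an extensive structural study, they also handled bipartite graphs with no induced domino or $K_{3,3}$ minus an edge.

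### What is new

The statement above is a special case of [2]. Our contribution is the proof.

We consider walks that never backtrack and never use two edges of one 4-cycle in succession. Either some such walk is closed, or there is a longest one. In the first case, the cycle gadget of [7] (see also [4]) applies. In the second case, the walk joins two leaves, and we carry along it *two sets that differ by one vertex*. One set is even and the other is odd, and we never need to know which is which.

This choice of walk and the two-set induction are the new ingredients. With them, the proof needs no decomposition of $H$, no formulas for numbers of walks, no cases on degrees or cycle lengths, and no structure theory of automorphism groups or graph products.

Section 2 contains three known reductions, which we credit and prove in full. Section 3 is the whole graph-theoretic argument. The only outside result we use is Valiant's theorem [10] that counting independent sets modulo 2 is $\oplus\mathrm P$-complete. The appendix recalls a short proof of it.

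## 2. Three reductions

**Lemma 1** (Faben and Jerrum [3]). *For all graphs $G$ and $H$, we have $\hom(G,H)\equiv\hom(G,H^*) \pmod 2$.*

*Proof.* If $\sigma$ is an involution of $H$, then $\varphi\mapsto\sigma\circ\varphi$ pairs off the homomorphisms whose image is not contained in the fixed points of $\sigma$. Apply this at each step of the reduction. ∎

If $H^*$ has at most one vertex, then $\hom(G,H^*)$ is trivial to compute. This proves the first half of the theorem.

For the second half we may replace $H$ by its subgraph $H^*$. So **from now on, $H$ has at least two vertices, has no involution, and has each edge on at most one 4-cycle.** We note two consequences.

- $|\mathrm{Aut}(H)|$ is odd, because the non-identity automorphisms pair off with their inverses.
- $H$ has no *twins*, that is, no two vertices with the same neighbourhood, because swapping twins is an involution. In particular, $H$ has an edge.

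### Pinning

A *pinned graph* is a graph in which some vertices have prescribed images in $H$. Its homomorphisms to $H$ must respect these prescriptions.

The next lemma is from [6]. We prove it by inclusion–exclusion over identifications, an idea of Lovász [9] that is applied to pinning in [1, 2].

**Lemma 2.** *Counting homomorphisms from pinned graphs to $H$ modulo 2 is polynomial-time Turing reducible to $\oplus\mathrm{Hom}(H)$.*

*Proof.* Add a disjoint copy of $H$ to the input, and identify each pinned vertex with its prescribed image in that copy. Call the result $G$. We want the parity of the number $r$ of homomorphisms $G\to H$ that are the identity on $V(H)$.

For a set $F$ of two-element subsets of $V(H)$, form $G/F$ by identifying the two vertices of each pair in $F$. Then $\hom(G/F,H)$ counts the homomorphisms $G\to H$ that collapse every pair in $F$. A homomorphism that collapses exactly $k$ pairs from $V(H)$ is therefore counted $2^k$ times in

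$$\Sigma=\sum_F \hom(G/F,H).$$

So, modulo 2, $\Sigma$ counts the homomorphisms that are injective on $V(H)$. As $H$ is finite, these are the ones that restrict to an automorphism of $H$. Composing with an automorphism $\alpha$ shows that exactly $r$ of them restrict to $\alpha$. Hence

$$\Sigma\equiv|\mathrm{Aut}(H)|\cdot r\equiv r \pmod 2 .$$

The number of terms of $\Sigma$ depends only on $H$. If $G/F$ has a loop, its term is zero. Otherwise we merge any parallel edges and get the term's parity from one oracle call. ∎

### Definable sets

Call $S\subseteq V(H)$ *definable* if there is a pinned graph $J$, with a root vertex, such that the number of homomorphisms $J\to H$ sending the root to $y$ is odd exactly when $y\in S$.

Suppose we attach a fresh copy of $J$, by its root, to an unpinned vertex $a$ of another pinned graph. Modulo 2, this restricts the count to homomorphisms that send $a$ into $S$. We say that it *confines* $a$ to $S$.

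The sets $\{u\}$, $N(u)$ and $N(u)\cap N(z)$ are definable: pin the root, or join it to one or two pinned vertices. Moreover, if $S$ is definable and $v\in V(H)$, then

$$S^v=\{z\in N(v): z \text{ has an odd number of neighbours in } S\}$$

is definable. To define it, join the root to a vertex pinned to $v$ and to another vertex confined to $S$.

The next lemma is a simple special case of the hardness gadgets of [5, 6].

**Lemma 3.** *Let $S$ and $T=\{t,t'\}$ be definable, with $|S|$ even. Suppose that $t$ is adjacent to every vertex of $S$, and that $t'$ is adjacent to exactly one vertex $s$ of $S$. Then $\oplus\mathrm{Hom}(H)$ is $\oplus\mathrm P$-hard.*

*Proof.* Given a graph $G$, subdivide each edge once. Confine the old vertices to $S$ and the new vertices to $T$.

Fix a map $\varphi\colon V(G)\to S$. The vertex subdividing an edge $ab$ has two possible images in $T$ if $\varphi(a)=\varphi(b)=s$, and one otherwise. So, modulo 2, we are counting the maps $\varphi$ for which $\varphi^{-1}(s)$ is independent in $G$. Each independent set $I$ arises from $(|S|-1)^{|V(G)|-|I|}$ maps, and this number is odd.

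Thus the number of homomorphisms from our pinned graph has the same parity as the number of independent sets of $G$. Now apply Lemma 2 and Valiant's theorem. ∎

## 3. Finding the two sets

It remains to find sets $S$ and $T$ as in Lemma 3.

A *cell* of $H$ is a 4-cycle, or an edge that lies on no 4-cycle. By hypothesis, every edge belongs to exactly one cell. A walk is *straight* if every two consecutive edges belong to different cells. In particular, a straight walk never backtracks.

For an edge $uv$, let $C(u,v)$ be the set of neighbours of $u$ along the cell of $uv$. Thus $C(u,v)=\{v,y\}$ if that cell is a 4-cycle $uvzy$, and $C(u,v)=\{v\}$ otherwise.

We use one local fact. For every walk $uvz$ with $z\neq u$,

$$
N(u)\cap N(z)=
\begin{cases}
\{v\} & \text{if } uvz \text{ is straight},\\
C(u,v), \text{ of size } 2, & \text{otherwise.}
\end{cases}
\tag{1}
$$

Indeed, the common neighbours $y\ne v$ correspond to the 4-cycles $uvzy$, and any such cycle must be the cell of both $uv$ and $vz$.

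### Case 1: there is a closed straight walk

By this we mean a closed walk $(x_i)_{i\in\mathbb Z/\ell}$ in which every $x_{i-1}x_ix_{i+1}$ is straight. Necessarily $\ell\ge3$.

Let $J$ be a cycle $c_0\dots c_{\ell-1}$ in which each $c_i$ is also joined to a new vertex pinned to $x_i$. The homomorphisms $J\to H$ are the closed walks $(y_i)_{i\in\mathbb Z/\ell}$ with $y_i\in N(x_i)$. Two of them are the shifts $(x_{i-1})_i$ and $(x_{i+1})_i$. We claim that there are no others.

The edge $y_0x_0$ belongs to only one cell, so $y_0x_0x_1$ or $y_0x_0x_{-1}$ is straight. Suppose the first is. Since $y_1$ is a common neighbour of $y_0$ and $x_1$, (1) gives $y_1=x_0$. Then $y_2$ is a common neighbour of $x_0$ and $x_2$, so $y_2=x_1$. Continuing round the cycle gives $y_i=x_{i-1}$ for all $i$. Symmetrically, if $y_0x_0x_{-1}$ is straight, then $y_i=x_{i+1}$ for all $i$. This proves the claim.

Hence $J$, rooted at $c_i$, defines the two-element set $\{x_{i-1},x_{i+1}\}$. Take

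$$S=\{x_0,x_2\},\qquad T=\{x_1,x_3\}.$$

The vertex $x_1$ is adjacent to both members of $S$, and by (1) no other vertex is. So $x_3$ is adjacent to $x_2$ but not to $x_0$, and Lemma 3 applies.

### Case 2: there is no closed straight walk

If a straight walk traversed an edge twice in the same direction, it would contain a closed straight walk. So there is a longest straight walk $x_0x_1\dots x_d$, and $d\ge1$.

**The ends of the walk.** The walk cannot be extended, so $N(x_0)=C(x_0,x_1)$. Suppose the cell of $x_0x_1$ were a 4-cycle $x_0x_1ba$. Then $bx_1\dots x_d$ would also be a longest straight walk. This would give

$$N(b)=C(b,x_1)=\{x_1,a\}=N(x_0),$$

but $H$ has no twins. So $N(x_0)=\{x_1\}$. Thus both ends of every longest straight walk are leaves.

It follows that $d\ge3$, since otherwise swapping the leaves $x_0$ and $x_d$ would be an involution.

Any vertex of $N(x_1)\setminus C(x_1,x_2)$ can replace $x_0$ in the walk. It is therefore a leaf attached to $x_1$, and it equals $x_0$ because there are no twins. The same holds at the other end, so

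$$
N(x_1)\setminus C(x_1,x_2)=\{x_0\},\qquad
N(x_{d-1})\setminus C(x_{d-1},x_{d-2})=\{x_d\}.
\tag{2}
$$

**Carrying two sets along the walk.** For $1\le i\le d-1$, put

$$A_i=N(x_i)\setminus C(x_i,x_{i-1}),\qquad B_i=A_i\cup\{x_{i-1}\}.$$

So $A_i$ consists of the vertices $z$ for which $x_{i-1}x_iz$ is a straight walk. The sizes of $A_i$ and $B_i$ differ by one. Since our walk is straight,

$$C(x_i,x_{i+1})\subseteq A_i\subseteq B_i\subseteq N(x_i).\tag{3}$$

**Claim.** *All the sets $A_i$ and $B_i$ are definable.*

*Proof.* Since $x_0$ is a leaf, $C(x_1,x_0)=\{x_0\}$. Hence $B_1=N(x_1)$, and $A_1=C(x_1,x_2)$ by (2). By (1), $A_1$ is a singleton or an intersection of two neighbourhoods. So both sets are definable.

Now let $1\le i\le d-2$, write $u=x_i$ and $v=x_{i+1}$, and let $S$ be either $A_i$ or $B_i$. We count the neighbours in $S$ of each $z\in N(v)$.

- If $z=u$, there are $|S|$ of them.
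- If $z\ne u$, then (1) and (3) give $N(z)\cap S=N(z)\cap N(u)$. By (1), this set has size 1 if $z\in A_{i+1}$, and size 2 otherwise.

Therefore

$$
S^v=\begin{cases}A_{i+1}&\text{if } |S| \text{ is even},\\ B_{i+1}&\text{if } |S| \text{ is odd.}\end{cases}
$$

One of $A_i,B_i$ has even size and the other has odd size. So if both are definable, then so are both $A_{i+1}$ and $B_{i+1}$. ∎

To finish, let $S$ be whichever of $A_{d-2}$ and $B_{d-2}$ has even size, and let $T=B_{d-1}$. By (2), $T=\{x_{d-2},x_d\}$. By (3), $x_{d-1}\in S\subseteq N(x_{d-2})$. So $x_{d-2}$ is adjacent to every vertex of $S$, while the leaf $x_d$ is adjacent to exactly one, namely $x_{d-1}$. Lemma 3 applies.

In both cases $\oplus\mathrm{Hom}(H)$ is $\oplus\mathrm P$-hard. This completes the proof of the theorem. ∎

**Remark.** We used the hypothesis on 4-cycles only for $H^*$. The proof therefore also gives the main theorem of [6], which assumes that $H^*$ has no 4-cycle.

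## Appendix: independent sets modulo 2

For completeness, we recall why Valiant's theorem holds. The Cook–Levin reduction can be made to preserve the number of solutions, so counting the satisfying assignments of a CNF formula modulo 2 is $\oplus\mathrm P$-complete.

Given a formula, add the clause $x\lor\neg x$ for each variable $x$. Form a graph with one vertex for each literal and one for each clause. Join complementary literals, and join each clause to its literals.

An independent set $L$ of literals can be extended by clause vertices in $2^k$ ways, where $k$ is the number of clauses with no literal in $L$. We have $k=0$ exactly when $L$ is the set of true literals of a satisfying assignment. So the numbers of independent sets and of satisfying assignments have the same parity.
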